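\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}

\begin{document}

\title[Shortest distance between multiple orbits: a short proof]{A short proof of the law for the shortest distance between multiple orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Barros and Rousseau showed that, in a rapidly mixing system, the generalized fractal dimension $D_k$ determines how fast the shortest distance between $k$ orbits decays. We give a short, self-contained proof. For a suitable counting function, the second moment is the $k$-th power of an $L^k$ norm, and a single application of Minkowski's inequality reduces its estimate to correlations along one orbit. The proof works in every separable metric space and needs only one of the $k$ regularity conditions of the original theorem. It also covers observed orbits, random dynamical systems and longest common substrings.
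\end{abstract}

\section{Introduction}

The generalized fractal dimensions of a probability measure $\mu$ on a metric space $X$, which go back to the study of strange attractors \cite{Gr,HP}, record how unevenly its mass is spread at small scales. For an integer $k\geq2$, the dimension of order $k$ is
\[
D_k(\mu)=\lim_{r\to0}\frac{\log I(r)}{(k-1)\log r},\qquad\text{where}\quad I(r)=\int_X\mu(B(x,r))^{k-1}\,d\mu(x),
\]
whenever this limit exists. Its basic properties can be found in \cite{BGT}.

When $\mu$ is invariant under a map $T$, this dimension also describes the close encounters of $k$ independent orbits. Let
\begin{equation}\label{mn}
m_n(x_1,\dots,x_k)=\min_{0\leq i_1,\dots,i_k<n}\operatorname{diam}\{T^{i_1}x_1,\dots,T^{i_k}x_k\}.
\end{equation}
Barros and Rousseau \cite{BR} proved, under exponential mixing and regularity assumptions on the space and on certain test functions, that almost surely
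\begin{equation}\label{law}
\lim_{n\to\infty}\frac{\log m_n(x_1,\dots,x_k)}{-\log n}=\frac{k}{(k-1)D_k(\mu)}.
\end{equation}
The case $k=2$ is due to Barros, Liao and Rousseau \cite{BLR}, and its symbolic version extends the theorem of Arratia and Waterman on longest common substrings \cite{AW}. For two orbits there are also results on observed and random systems \cite{CLR,GRS}, on slowly mixing systems \cite{RT}, and on finer almost sure rates \cite{KKPT,Sh}. For $k\geq3$, the only proof of \eqref{law} in this generality that we know of is the original one.

The difficulty in \eqref{law} is to show that the orbits do come close. In \cite{BR} this is done by counting the $k$-tuples of times at which all the mutual distances are small. The variance of the count is split according to which of $k$ pairs of times are close. Mixing is then applied to one variable after another, with a new test function at each step, and the mixed terms are controlled by grid partitions of $X$.

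In this note we give a proof in which none of these steps occurs. We take a family of small sets, write $N_z(x)$ for the number of visits of the orbit of $x$ to the set with index $z$, and consider
\[
S=\int N_z(x_1)\cdots N_z(x_k)\,d\lambda(z).
\]
The orbits being independent, $\E(S^2)^{1/k}$ is the $L^k$ norm of the function $(z,w)\mapsto\int N_zN_w\,d\mu$, which involves only one orbit. Minkowski's inequality splits this norm into $n^2$ correlations, and these are estimated in the same way for every $k$. An explicit formula for $\lambda$ takes the place of all covering arguments.

Several ingredients come from earlier work. The first moment bound, and the use of a second moment followed by the Borel--Cantelli lemma along a subsequence, are those of \cite{BLR,BR}. For $k=2$, Gou\"ezel, Rousseau and Stadlbauer \cite{GRS} work with finite families of bump functions of bounded overlap, and need no condition on the measure of annuli. Writing moments as $k$-th powers and applying the triangle inequality in $L^k$ is a known device for intersection local times of independent random walks, see Chen \cite{Chen}. Our contribution is to bring this device to the present problem (Lemma~\ref{lemmoment}) and to combine it with the choice of $\lambda$ (Lemma~\ref{lemweight}). No result from these papers is used in the proofs.

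Section~\ref{secshort} contains the statements on the shortest distance between orbits, and Section~\ref{secother} their counterparts for observed orbits and random sequences. The whole proof of \eqref{law} is in Section~\ref{secproof}, which does not depend on Section~\ref{secother}. The counterparts are proved in Section~\ref{secproofother}. Results of \cite{BR} are numbered as in its arXiv version of December 2019.

\section{Shortest distance between $k$ orbits}\label{secshort}

Fix an integer $k\geq2$. Throughout, $(X,d)$ is a separable metric space, $\mu$ is a Borel probability measure on $X$, and $T:X\to X$ is a measurable map preserving $\mu$. Balls are open, and $\mu^k$ is the product measure on $X^k$. The function $I$ is nondecreasing and, by separability, takes its values in $(0,1]$. We set
\[
\underline D_k(\mu)=\varliminf_{r\to0}\frac{\log I(r)}{(k-1)\log r}\qquad\text{and}\qquad\overline D_k(\mu)=\varlimsup_{r\to0}\frac{\log I(r)}{(k-1)\log r},
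\]
and use the conventions $1/0=\infty$, $1/\infty=0$ and $\log0=-\infty$.

One half of \eqref{law} holds for every system \cite[Theorem 2.2]{BR}.

\begin{theorem}\label{thupper}
For $\mu^k$-almost every $(x_1,\dots,x_k)$,
\[
\varlimsup_{n\to\infty}\frac{\log m_n(x_1,\dots,x_k)}{-\log n}\leq\frac{k}{(k-1)\underline D_k(\mu)}.
\]
\end{theorem}

The other half requires two hypotheses. For $z=(z_2,\dots,z_k)\in X^{k-1}$ and $r>0$, put
\[
A_r(z)=B(z_2,r)\cap\dots\cap B(z_k,r).
\]

(H1) There are a Banach space $\mathcal C$ of functions on $X$ and a sequence $(\theta_m)$, with $\theta_m=O(m^{-b})$ for every $b>0$, such that
\[
\left|\int_X\psi\cdot\phi\circ T^m\,d\mu-\int_X\psi\,d\mu\int_X\phi\,d\mu\right|\leq\|\psi\|_{\mathcal C}\|\phi\|_{\mathcal C}\,\theta_m\qquad(\psi,\phi\in\mathcal C,\ m\geq1).
\]

(H2$'$) There are $r_0,c>0$ and $\xi\geq0$ with the following property. For each $0<r<r_0$ there is a measurable function $(z,x)\mapsto f_z(x)$ on $X^{k-1}\times X$ such that
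\begin{equation}\label{sandwich}
\one_{A_r(z)}\leq f_z\leq\one_{A_{2r}(z)}\qquad\text{for all }z,
\end{equation}
and such that $f_z\in\mathcal C$ and $\|f_z\|_{\mathcal C}\leq cr^{-\xi}$ for $\mu^{k-1}$-almost every $z$.

\smallskip
The main theorem reads as follows.

\begin{theorem}\label{thmain}
Assume (H1) and (H2\,$'$), and suppose that $D_k(\mu)$ exists. Then for $\mu^k$-almost every $(x_1,\dots,x_k)$,
\[
\lim_{n\to\infty}\frac{\log m_n(x_1,\dots,x_k)}{-\log n}=\frac{k}{(k-1)D_k(\mu)}.
\]
\end{theorem}

It is obtained by combining Theorem~\ref{thupper} with the following bound, for which the dimension need not exist.

\begin{theorem}\label{thlower}
Assume (H1) and (H2\,$'$). Then for $\mu^k$-almost every $(x_1,\dots,x_k)$,
\[
\varliminf_{n\to\infty}\frac{\log m_n(x_1,\dots,x_k)}{-\log n}\geq\frac{k}{(k-1)\overline D_k(\mu)}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 2.4 and 2.6 of \cite{BR}. There the dimension is positive, $\theta_m=a^m$ with $0\leq a<1$, and $X$ is \emph{tight}: it is separable, and every small ball is covered by a bounded number of balls of half the radius. In addition, hypothesis (H2) of \cite{BR} requires the bound $cr^{-\xi}$ on the norms of $k$ families of functions $\psi_1,\dots,\psi_k$. The first of these is $\psi_1=\one_{A_r(z)}$, for $\mu^{k-1}$-almost every $z$. Hence (H2) implies (H2$'$), with $f_z=\psi_1$. We use neither $\psi_2,\dots,\psi_k$ nor the covering property.
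\end{remark}

\begin{remark}\label{remholder}
If $\mathcal C$ is the space $\mathcal H^\alpha(X,\R)$ of bounded $\alpha$-H\"older functions, $0<\alpha\leq1$, then (H2$'$) always holds. Indeed,
\begin{equation}\label{bump}
f_z(x)=\min\Big\{1,\ \max\big\{0,\ 2-r^{-1}\max_jd(x,z_j)\big\}\Big\}
\end{equation}
satisfies \eqref{sandwich} and is $r^{-1}$-Lipschitz with values in $[0,1]$, so that $\|f_z\|_{\mathcal H^\alpha}\leq2r^{-\alpha}$ for $r<1$. Thus Theorem~\ref{thlower} also contains \cite[Theorem 2.7]{BR}, without tightness and without the hypothesis (HA) made there on the measure of annuli.
\end{remark}

\section{Observed orbits and random sequences}\label{secother}

\subsection{Observed orbits and random dynamical systems}
Let $Y$ be a separable metric space, let $F:X\to Y$ be measurable, and let $\nu=F_*\mu$. In this subsection $(X,\mu)$ may be any probability space. Define $m_n^F$ as in \eqref{mn}, with $F(T^{i_j}x_j)$ in place of $T^{i_j}x_j$.

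\begin{theorem}\label{thobs}
Suppose that, for $(\theta_m)$ as in (H1), for all $\psi,\phi\in\mathcal H^\alpha(Y,\R)$ and all $m\geq1$,
\[
\left|\int_X\psi\circ F\cdot\phi\circ F\circ T^m\,d\mu-\int_Y\psi\,d\nu\int_Y\phi\,d\nu\right|\leq\|\psi\|_{\mathcal H^\alpha}\|\phi\|_{\mathcal H^\alpha}\,\theta_m.
\]
Then, $\mu^k$-almost surely,
\[
\frac{k}{(k-1)\overline D_k(\nu)}\leq\varliminf_{n\to\infty}\frac{\log m_n^F}{-\log n}\leq\varlimsup_{n\to\infty}\frac{\log m_n^F}{-\log n}\leq\frac{k}{(k-1)\underline D_k(\nu)}.
\]
The last inequality needs no mixing.
\end{theorem}

For Lipschitz $F$ this gives \cite[Theorem 3.2]{BR}. When $T$ is the skew product of a random dynamical system and $F$ is the projection onto the fibre, it gives the annealed result \cite[Theorem 3.5]{BR}.

\subsection{Longest common substring between $k$ random sequences}
Let $\P$ be a probability measure on the space of sequences over a countable alphabet, invariant under the shift $\sigma$. Denote by $M_n(x^1,\dots,x^k)$ the largest length of a word that occurs within the first $n$ letters of each of $x^1,\dots,x^k$. Put $\Sigma_h=\sum_C\P(C)^k$, where $C$ runs over the cylinders of length $h$. The generalized R\'enyi entropies $\underline H_k$ and $\overline H_k$ are the lower and upper limits of $-\log\Sigma_h/((k-1)h)$ as $h\to\infty$.

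We use the $\alpha$-mixing and $\psi$-mixing conditions only for cylinders $C,C'$ of a common length $h$. They state that $|\P(C\cap\sigma^{-h-j}C')-\P(C)\P(C')|$ is at most $\alpha(j)$, respectively at most $\psi(j)\P(C)\P(C')$. The following statement contains \cite[Theorem 4.1]{BR}.

\begin{theorem}\label{thlcs}
Suppose that $\alpha(j)=O(j^{-b})$ for every $b>0$, or that $\psi(j)=O(j^{-b})$ for some $b>0$. Then, $\P^k$-almost surely,
\[
\frac{k}{(k-1)\overline H_k}\leq\varliminf_{n\to\infty}\frac{M_n}{\log n}\leq\varlimsup_{n\to\infty}\frac{M_n}{\log n}\leq\frac{k}{(k-1)\underline H_k}.
\]
The last inequality needs no mixing.
\end{theorem}

\section{Proofs of the main results}\label{secproof}

We write $\E$ for the expectation with respect to $\mu^k$. For completeness we start with the first moment argument.

\begin{proof}[Proof of Theorem~\ref{thupper}]
We may assume $\underline D_k(\mu)>0$. Let $s>k/((k-1)\underline D_k(\mu))$. Then there is $\delta>0$ such that $I(n^{-s})\leq n^{-k-\delta}$ for large $n$. If $m_n<r$, then for one of the $n^k$ choices of $i_1,\dots,i_k$ all the points $T^{i_j}x_j$ lie in $B(T^{i_1}x_1,r)$. For each choice this event has probability $I(r)$. Hence $\mu^k(m_n<n^{-s})\leq n^{-\delta}$ for large $n$.

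By the Borel--Cantelli lemma, almost surely $m_{2^\ell}\geq2^{-\ell s}$ for all large $\ell$. Since $m_n$ is nonincreasing, $m_n\geq(2n)^{-s}$ for all large $n$. Now let $s$ decrease to $k/((k-1)\underline D_k(\mu))$ along a sequence.
\end{proof}

Theorem~\ref{thlower} rests on two lemmas. The first does not involve the metric.

\begin{lemma}\label{lemmoment}
Let $(Z,\lambda)$ be a $\sigma$-finite measure space and let $(z,x)\mapsto f_z(x)\in[0,1]$ be a measurable function on $Z\times X$ such that
\begin{equation}\label{overlap}
\int_Zf_z(x)\,d\lambda(z)\leq1\qquad\text{for every }x\in X.
\end{equation}
Put
\[
p(z)=\int_Xf_z\,d\mu,\qquad\rho=\Big(\int_Zp^k\,d\lambda\Big)^{1/k},\qquad G_m(z,w)=\int_Xf_z\cdot f_w\circ T^m\,d\mu.
\]
Assume that $\rho>0$ and that, for some integer $g\geq1$ and some $\eps\geq0$,
\begin{equation}\label{mix}
G_m(z,w)\leq p(z)p(w)+\eps\qquad\text{for all $m\geq g$ and $\lambda\otimes\lambda$-almost all $(z,w)$.}
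\end{equation}
Let $n\geq1$ and
\[
u=\frac{2g}{n\rho}+\frac{\eps^{1-1/k}}{\rho^2}.
\]
Then, with $\mu^k$-probability at least $1-ku$, there is $z\in Z$ such that each of the $k$ orbit segments $\{T^ix_j:0\leq i<n\}$ meets the set $\{f_z>0\}$.
\end{lemma}

\begin{proof}
Integrating \eqref{overlap} gives $\int p\,d\lambda\leq1$, so $\rho\leq1$. Set
\[
N_z=\sum_{i=0}^{n-1}f_z\circ T^i\qquad\text{and}\qquad S(x_1,\dots,x_k)=\int_ZN_z(x_1)\cdots N_z(x_k)\,d\lambda(z).
\]
The required $z$ exists as soon as $S>0$. Since $x_1,\dots,x_k$ are independent with law $\mu$, Tonelli's theorem gives
\[
\E(S)=(n\rho)^k\qquad\text{and}\qquad\E(S^2)=\iint\Big(\int_XN_zN_w\,d\mu\Big)^k\,d\lambda(z)\,d\lambda(w).
\]
By invariance, the inner integral is the sum over $0\leq i,j<n$ of $G_{j-i}(z,w)$ when $i\leq j$ and of $G_{i-j}(w,z)$ when $i>j$. Let $\|\cdot\|$ be the norm of $L^k(\lambda\otimes\lambda)$. Minkowski's inequality yields
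\begin{equation}\label{mink}
\E(S^2)^{1/k}\leq\sum_{0\leq i,j<n}\|G_{|i-j|}\|.
\end{equation}

We have $G_m(z,w)\leq p(z)$ because $f_w\leq1$, and $\int G_m(z,w)\,d\lambda(w)\leq p(z)$ by \eqref{overlap}. Therefore $\|G_m\|^k\leq\int p^{k-1}\cdot p\,d\lambda$, that is,
\begin{equation}\label{near}
\|G_m\|\leq\rho\qquad\text{for all }m\geq0.
\end{equation}
For $m\geq g$, \eqref{mix} gives $G_m\leq p\otimes p+\min(G_m,\eps)$ almost everywhere. Here $\|p\otimes p\|=\rho^2$, while
\[
\|\min(G_m,\eps)\|^k\leq\eps^{k-1}\iint G_m\,d\lambda\,d\lambda\leq\eps^{k-1}\int p\,d\lambda\leq\eps^{k-1}.
\]
Thus
\begin{equation}\label{far}
\|G_m\|\leq\rho^2+\eps^{1-1/k}\qquad\text{for all }m\geq g.
\end{equation}

At most $2gn$ pairs in \eqref{mink} have $|i-j|<g$. Using \eqref{near} for these and \eqref{far} for the others, we get
\[
\E(S^2)^{1/k}\leq2gn\rho+n^2\big(\rho^2+\eps^{1-1/k}\big)=(n\rho)^2(1+u).
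\]
By the Cauchy--Schwarz inequality, $\mu^k(S>0)\geq\E(S)^2/\E(S^2)\geq(1+u)^{-k}\geq1-ku$.
\end{proof}

The second lemma provides $\lambda$ and does not involve the dynamics.

\begin{lemma}\label{lemweight}
Let $r>0$ and let $(z,x)\mapsto f_z(x)$ be a measurable function satisfying \eqref{sandwich}. There is a $\sigma$-finite measure $\lambda\ll\mu^{k-1}$ on $Z=X^{k-1}$ for which \eqref{overlap} holds and, with $\rho$ as above,
\[
\rho^k\geq\frac{I(r)^k}{I(4r)^{k-1}}.
\]
\end{lemma}

\begin{proof}
Put $q(z)=\mu(A_{4r}(z))$ and
\[
d\lambda=\one_{\{q>0\}}\,q^{1-k}\,d\mu^{k-1}.
\]
Fix $x\in X$ and let $B=B(x,2r)$. If $f_z(x)>0$, then $z\in B^{k-1}$, so $B\subset A_{4r}(z)$ and $q(z)\geq\mu(B)$. The integral in \eqref{overlap} is therefore at most $\mu(B)^{k-1}\mu(B)^{1-k}=1$ if $\mu(B)>0$, and it vanishes if $\mu(B)=0$.

Since $x\in A_r(z)$ if and only if $z\in B(x,r)^{k-1}$, Tonelli's theorem gives $\int\mu(A_r(z))\,d\mu^{k-1}(z)=I(r)$, and likewise $\int q\,d\mu^{k-1}=I(4r)$. As $\mu(A_r(z))\leq p(z)\leq q(z)$, H\"older's inequality gives
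\[
I(r)\leq\int_{\{q>0\}}\big(p\,q^{-\frac{k-1}{k}}\big)\,q^{\frac{k-1}{k}}\,d\mu^{k-1}\leq\rho\,I(4r)^{\frac{k-1}{k}}.\qedhere
\]
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thlower}]
The lower limit is nonnegative because $m_n\leq m_1$, so we may assume $\overline D_k(\mu)<\infty$. Let $0<s<k/((k-1)\overline D_k(\mu))$. Choose $t>(k-1)\overline D_k(\mu)$ with $st<k$, and then an integer $L\geq1$ so large that
\[
st\Big(1+\frac{k-1}{L}\Big)=k(1-\delta)\qquad\text{for some }\delta\in(0,1).
\]
Let $n$ be large and put $R_j=4^{-j}n^{-s}$ for $0\leq j\leq L$. By the choice of $t$, we have $n^{-st}\leq I(R_j)\leq1$ for all these $j$. The product of the $L$ ratios $I(R_j)/I(R_{j-1})$ is thus at least $n^{-st}$, so some $r\in\{R_1,\dots,R_L\}$ satisfies $I(r)/I(4r)\geq n^{-st/L}$. For this $r$, take $f_z$ from (H2$'$) and $\lambda$ from Lemma~\ref{lemweight}. Then
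\[
\rho^k\geq I(r)\Big(\frac{I(r)}{I(4r)}\Big)^{k-1}\geq n^{-k(1-\delta)},\qquad\text{that is,}\qquad\rho\geq n^{\delta-1}.
\]

By (H1), (H2$'$) and $\lambda\ll\mu^{k-1}$, condition \eqref{mix} holds with
\[
g=\lceil n^{\delta/2}\rceil\qquad\text{and}\qquad\eps=c^2r^{-2\xi}\sup_{m\geq g}\theta_m.
\]
Since $r\geq4^{-L}n^{-s}$, this $\eps$ tends to $0$ faster than any power of $n$. In Lemma~\ref{lemmoment} we therefore have $u\leq2gn^{-\delta}+n^2\eps^{1-1/k}=O(n^{-\delta/2})$. Each set $\{f_z>0\}$ lies in a ball of radius $2r$, so its diameter is at most $4r\leq n^{-s}$. Hence
\[
\mu^k(m_n>n^{-s})=O(n^{-\delta/2}).
\]

By the Borel--Cantelli lemma, almost surely $m_{2^\ell}\leq2^{-\ell s}$ for all large $\ell$. By monotonicity, $m_n\leq(n/2)^{-s}$ for all large $n$. Letting $s$ increase to $k/((k-1)\overline D_k(\mu))$ along a sequence proves Theorem~\ref{thlower}, and with it Theorem~\ref{thmain}.
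\end{proof}

\section{Proofs for observed orbits and random sequences}\label{secproofother}

\begin{proof}[Proof of Theorem~\ref{thobs}]
Define $I$ with $\nu$ in place of $\mu$. For fixed $i_1,\dots,i_k$, the points $F(T^{i_j}x_j)$ are independent with law $\nu$, so the proof of Theorem~\ref{thupper} gives the last inequality. For the first one, define $f_z$ on $Y$ by \eqref{bump}, take $\lambda$ from Lemma~\ref{lemweight} applied to $(Y,\nu)$, and apply Lemma~\ref{lemmoment} to the functions $f_z\circ F$. These satisfy \eqref{overlap}, have the same $\rho$, and satisfy \eqref{mix} with $\eps=4r^{-2\alpha}\sup_{m\geq g}\theta_m$. The choice of $r$ and $g$ and the conclusion are then exactly those in the proof of Theorem~\ref{thlower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thlcs}]
Let $s>0$, let $n$ be large, and put $h=\lceil s\log n\rceil$. If $s>k/((k-1)\underline H_k)$, a union bound gives $\P^k(M_n\geq h)\leq n^k\Sigma_h\leq n^{-\delta}$ for some $\delta>0$.

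If $s<k/((k-1)\overline H_k)$, then $\Sigma_h\geq n^{-k(1-\delta)}$ for some $\delta\in(0,1)$. We apply Lemma~\ref{lemmoment} to the indicator functions of the cylinders of length $h$, with $\lambda$ the counting measure and $g=h+\lceil n^{\delta/2}\rceil$. Condition \eqref{overlap} is clear, and $\rho=\Sigma_h^{1/k}\geq n^{\delta-1}$. If the $k$ orbit segments meet a common cylinder, then $M_{2n}\geq h$.

In the $\alpha$-mixing case, \eqref{mix} holds with $\eps=\sup_{j\geq g-h}\alpha(j)$, and we obtain $\P^k(M_{2n}<h)=O(n^{-\delta/2})$. In the $\psi$-mixing case, $G_m\leq(1+\eta)\,p\otimes p$ for $m\geq g$, where $\eta=\sup_{j\geq g-h}\psi(j)$. So \eqref{far}, the only place where \eqref{mix} was used, holds with $\eta\rho^2$ in place of $\eps^{1-1/k}$. The lemma then holds with $u=2g/(n\rho)+\eta$, and $\P^k(M_{2n}<h)=O(n^{-\delta/2}+n^{-b\delta/2})$.

All these bounds are summable along $n=2^\ell$. Both inequalities now follow from the Borel--Cantelli lemma and the monotonicity of $M_n$, as in Section~\ref{secproof}.
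\end{proof}

\end{document}
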